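\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerthmrep}{Theorem}
\newenvironment{thmrep}[1]
  {\renewcommand\theinnerthmrep{#1}\innerthmrep}{\endinnerthmrep}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\title[A short proof of a subgroup growth formula]{A short proof of the subgroup growth formula for free products of virtually cyclic right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of Baik, Petri and Raimbault for the number of index $n$ subgroups in a free product of infinite virtually cyclic right-angled Coxeter groups, and we correct its leading constant.
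\end{abstract}

\maketitle

\section{Introduction}

Let $s_n(\Gamma)$ count the subgroups of index $n$ in a finitely generated group $\Gamma$, and let $h_n(\Gamma)$ count its homomorphisms to the symmetric group $\sym_n$. Each of these sequences determines the other, and the usual way to estimate the first is to begin with the second.

Baik, Petri and Raimbault \cite{BPR2} followed this route for free products of infinite virtually cyclic right-angled Coxeter groups and found asymptotic equivalents for both sequences. Their proof passes through centralizers in symmetric groups, a differential equation, Hayman's theory of admissible functions and a Newton--Puiseux expansion. The proof below needs none of these, and it uses no result from \cite{BPR2}.

\subsection{Results}
For $r\geq 0$, put
\[ W_r = D\times V_r, \qquad\text{where}\quad D=\ZZ/2\ZZ*\ZZ/2\ZZ \quad\text{and}\quad V_r=(\ZZ/2\ZZ)^r. \]
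This is the group called $\Gamma^{\mathrm{Cox}}(\mathcal{A}_r)$ in \cite{BPR2}, where it is shown that every infinite virtually cyclic right-angled Coxeter group has this form. Let $S_r$ be the number of subgroups of $V_r$, and write $q_K=[V_r:K]$ for a subgroup $K\leq V_r$. Define
\[ \kappa_r=\prod_{K\leq V_r}\bigl(2q_K\,e^{q_K}\bigr)^{-1/2},\qquad
A_r=\frac{\kappa_r\,S_r^{(1-S_r)/4}}{\sqrt{4\pi}},\qquad B_r=2\sqrt{S_r},\qquad C_r=\frac{S_r-3}{4}. \]
For a free product $\Gamma=W_{r_1}*\cdots*W_{r_m}$, set
\[ A_\Gamma=\prod_{l=1}^m A_{r_l},\qquad B_\Gamma=\sum_{l=1}^m B_{r_l},\qquad C_\Gamma=\sum_{l=1}^m C_{r_l}. \]
The main theorem is the following.

\begin{thmrep}{\ref{thm_sub}}
Let $\Gamma=W_{r_1}*\cdots*W_{r_m}$ with $m\geq 2$. As $n\to\infty$,
\[ s_n(\Gamma)\sim A_\Gamma\, n^{1+C_\Gamma}\exp\bigl(B_\Gamma\sqrt n\bigr)\, n!^{\,m-1}. \]
\end{thmrep}

It is deduced from a count of homomorphisms, in which a single factor is allowed.

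\begin{thmrep}{\ref{thm_hom}}
Let $\Gamma=W_{r_1}*\cdots*W_{r_m}$ with $m\geq 1$. As $n\to\infty$,
\[ h_n(\Gamma)\sim A_\Gamma\, n^{C_\Gamma}\exp\bigl(B_\Gamma\sqrt n\bigr)\, n!^{\,m}. \]
\end{thmrep}

These are Theorems 6.9 and 6.7 of \cite{BPR2}, with the same $B_\Gamma$ and $C_\Gamma$.\footnote{All references to \cite{BPR2} are to its arXiv version. Its introduction also asserts that $C_\Gamma\geq0$. This conflicts with the values of $C_0$ and $C_1$, given there and here, and plays no part in either proof.} The value of $A_r$ printed there is too small for $r\geq1$, because a factor is dropped in one expansion. Remark \ref{rem_const} locates the slip. Table \ref{tab} lists the first few constants.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|ccc}
$r$ & $S_r$ & $A_r$ & $B_r$ & $C_r$\\ \hline
$0$ & $1$ & $2^{-3/2}\,\pi^{-1/2}\,e^{-1/2}$ & $2$ & $-1/2$\\
$1$ & $2$ & $2^{-11/4}\,\pi^{-1/2}\,e^{-3/2}$ & $2\sqrt2$ & $-1/4$\\
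$2$ & $5$ & $320^{-1}\,\pi^{-1/2}\,e^{-11/2}$ & $2\sqrt5$ & $1/2$\\
$3$ & $16$ & $2^{-36}\,\pi^{-1/2}\,e^{-51/2}$ & $8$ & $13/4$
\end{tabular}
\medskip
\caption{The constants for $r\leq3$.}\label{tab}
\end{table}

\subsection{Idea of the proof}
For a single factor $W_r$ we reverse the usual order and count subgroups first. They can simply be listed, and the list gives the generating function of $h_n(W_r)/n!$ at once.

The list also shows that $s_n(W_r)\geq n$. This inequality alone bounds the integrand in Cauchy's formula, after rescaling, by one integrable function on the whole circle. Dominated convergence then gives Theorem \ref{thm_hom}. We do not have to cut the circle into arcs, examine the singularities other than $1$, or solve a saddle point equation.

The same inequality makes $h_n(W_r)/n!$ non-decreasing. From this it takes a few lines to see that almost all actions of a free product are transitive, which yields Theorem \ref{thm_sub}.

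\subsection{Notes and references}
The closest earlier work is \cite{BPR2}. Besides the two theorems above, it contains the formulas of Proposition \ref{prp_count} and Corollary \ref{cor_gf}, derived in the opposite order. It refines, for these groups, the factorial growth rates studied in \cite{BPR1}. The case $\Gamma=W_0$ of Theorem \ref{thm_hom} amounts to the count of involutions by Chowla, Herstein and Moore \cite{CHM}. M\"uller treated finite groups and their free products in \cite{Mul2,Mul1}.

Our tools are classical, and what we contribute is their arrangement into a short proof. Lemma \ref{lem_hall} goes back to Hall \cite{Hall} and Dey \cite{Dey}. Section \ref{sec_count} uses a case of Goursat's lemma \cite{Gou}. Section \ref{sec_sub} adapts the standard argument for free groups \cite[Section 2.1]{LS}, as does \cite{BPR2}.

Theorem \ref{thm_coeff} is an instance of the saddle point method, for which see Hayman \cite{Hay}. Working at an approximate saddle point is a familiar device, used for instance by B\'aez-Duarte \cite{BD}. Bounding the integrand through the positivity of the coefficients of its logarithm is standard in Khintchine's probabilistic method \cite{FG,GSE}. For non-decreasing coefficients, such as ours, the conclusion of Theorem \ref{thm_coeff} also follows from Ingham's Tauberian theorem \cite{Ing}, in the form of \cite[Theorem 1.1]{BJM}. We prove it directly, and none of these results is needed.

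\section{Preliminaries}

\subsection{Notation and set-up}
We put $h_0(\Gamma)=1$ and $a_n(\Gamma)=h_n(\Gamma)/n!$. The symbol $\sim$ means that the quotient of the two sides tends to $1$. Logarithms and powers of complex numbers with positive real part are principal values.

\subsection{The exponential generating function}

\begin{lem}\label{lem_hall}
For every finitely generated group $\Gamma$ and every $n\geq1$,
\begin{equation}\label{eq_hall}
n\,a_n(\Gamma)=\sum_{k=1}^n s_k(\Gamma)\,a_{n-k}(\Gamma).
\end{equation}
Equivalently, as formal power series,
\[ \sum_{n\geq0}a_n(\Gamma)\,x^n=\exp\Bigl(\sum_{k\geq1}\frac{s_k(\Gamma)}{k}\,x^k\Bigr). \]
\end{lem}

\begin{proof}
Consider the actions of $\Gamma$ on $\{1,\dots,n\}$ in which the orbit of $1$ has size $k$. Such an action consists of a stabilizer $H$ of index $k$, a labelling of the $k-1$ cosets other than $H$ by distinct elements of $\{2,\dots,n\}$, and an action on the remaining $n-k$ points. So there are $s_k(\Gamma)\frac{(n-1)!}{(n-k)!}h_{n-k}(\Gamma)$ of them. Summing over $k$ and dividing by $(n-1)!$ gives \eqref{eq_hall}. This recursion says that the two series in the second identity have the same logarithmic derivative, and both have constant term $1$.
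\end{proof}

\section{Virtually cyclic right-angled Coxeter groups}

\subsection{A closed formula}\label{sec_count}

\begin{prp}\label{prp_count}
For all $r\geq0$ and $n\geq1$,
\[ s_n(W_r)=\sum_{\substack{K\leq V_r\\ q_K\mid n}} n\,q_K+\sum_{\substack{K\leq V_r\\ 2q_K\mid n}} q_K . \]
In particular, the term $K=V_r$ shows that $s_n(W_r)\geq n$.
\end{prp}

\begin{proof}
A subgroup $H\leq D\times V_r$ determines its projection $P\leq D$, the intersection $K=H\cap V_r$, and the homomorphism $\varphi\colon P\to V_r/K$ given by $\varphi(p)=\{v:(p,v)\in H\}$. Conversely, each triple $(P,K,\varphi)$ comes from exactly one subgroup, namely
\[ H=\{(p,v)\in P\times V_r : v\in\varphi(p)\}. \]
This subgroup has index $q_K$ in $P\times V_r$, and so index $[D:P]\,q_K$ in $W_r$.

Let $\sigma,\sigma'$ be the two involutions generating $D$, and let $\tau=\sigma\sigma'$. A finite index subgroup $P\leq D$ meets $\langle\tau\rangle$ in $\langle\tau^d\rangle$ for some $d\geq1$. Either $P=\langle\tau^d\rangle\cong\ZZ$, which has index $2d$, or $P$ is one of the $d$ groups $\langle\tau^d,\tau^i\sigma\rangle\cong D$ with $0\leq i<d$, which have index $d$. Every element of $V_r/K$ squares to the identity, so there are $q_K$ choices of $\varphi$ in the first case and $q_K^2$ in the second.

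Each pair $(K,d)$ therefore contributes $q_K$ subgroups of index $2dq_K$ and $dq_K^2$ subgroups of index $dq_K$.
\end{proof}

\subsection{An exponential generating function}
Write $G_r(x)=\sum_{n\geq0}a_n(W_r)\,x^n$.

\begin{cor}\label{cor_gf}
For $|x|<1$,
\[ G_r(x)=\prod_{K\leq V_r}\bigl(1-x^{2q_K}\bigr)^{-1/2}\exp\Bigl(\frac{q_K\,x^{q_K}}{1-x^{q_K}}\Bigr). \]
Moreover, the sequence $(a_n(W_r))_{n\geq0}$ is non-decreasing.
\end{cor}

\begin{proof}
By Proposition \ref{prp_count},
\[ \sum_{k\geq1}\frac{s_k(W_r)}{k}\,x^k=\sum_{K\leq V_r}\sum_{d\geq1}\Bigl(q_K\,x^{dq_K}+\frac{x^{2dq_K}}{2d}\Bigr), \]
which converges for $|x|<1$. Summing over $d$ and applying Lemma \ref{lem_hall} gives the product. For the last claim, note that $(1-x)G_r(x)=\exp\bigl(\sum_{k\geq1}(s_k(W_r)-1)x^k/k\bigr)$ has non-negative coefficients.
\end{proof}

\section{Asymptotics}

\subsection{The asymptotics of coefficients of power series}
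All the analysis is contained in the next statement, which is proved in Section \ref{sec_proof}.

\begin{thm}\label{thm_coeff}
Let $\sum_{k\geq1}c_kx^k$ converge for $|x|<1$, with real coefficients $c_k\geq c>0$, and put
\[ F(x)=\sum_{n\geq0}f_nx^n=\exp\Bigl(\sum_{k\geq1}c_kx^k\Bigr). \]
Suppose that, for some $\kappa,S>0$ and $\beta\in\RR$,
\begin{equation}\label{eq_local}
F(e^{-z})\sim\kappa\,z^{-\beta}e^{S/z}\qquad\text{as } z\to0 \text{ with } \re z>0.
\end{equation}
Then, as $n\to\infty$,
\[ f_n\sim\frac{\kappa\,S^{1/4-\beta/2}}{\sqrt{4\pi}}\;n^{\beta/2-3/4}\,e^{2\sqrt{Sn}}. \]
\end{thm}

\subsection{The number of permutation representations}

\begin{thm}\label{thm_hom}
Let $\Gamma=W_{r_1}*\cdots*W_{r_m}$ with $m\geq 1$. As $n\to\infty$,
\[ h_n(\Gamma)\sim A_\Gamma\, n^{C_\Gamma}\exp\bigl(B_\Gamma\sqrt n\bigr)\, n!^{\,m}. \]
\end{thm}

\begin{proof}
Since $h_n(\Gamma)=\prod_l h_n(W_{r_l})$, it is enough to treat $\Gamma=W_r$. For fixed $q\geq1$ and $z\to0$ with $\re z>0$,
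\[ \frac{q\,e^{-qz}}{1-e^{-qz}}=\frac1z-\frac q2+o(1)\qquad\text{and}\qquad \bigl(1-e^{-2qz}\bigr)^{-1/2}\sim(2qz)^{-1/2}. \]
Multiplying the $S_r$ factors in Corollary \ref{cor_gf} gives
\[ G_r(e^{-z})\sim\kappa_r\,z^{-S_r/2}\,e^{S_r/z}. \]
The coefficients of $\log G_r$ are $s_k(W_r)/k\geq1$. So Theorem \ref{thm_coeff} applies with $c=1$, $\kappa=\kappa_r$, $S=S_r$ and $\beta=S_r/2$, and it gives $a_n(W_r)\sim A_r\,n^{C_r}\exp(B_r\sqrt n)$.
\end{proof}

\begin{rem}\label{rem_const}
The proof of \cite[Theorem 6.5]{BPR2} involves the expansion
\[ \frac{b}{1-\rho^k}=\frac{b}{k(1-\rho)}+b\,\frac{k-1}{2k}+o(1)\qquad(\rho\to1), \]
and the factor $b$ is omitted there from the second term. In the application, $k=2^j$ and $b=2^js_{2^j}(V_r)$ for $0\leq j\leq r$. As a result, the constant in \cite[Definition 6.6]{BPR2} for $\Gamma=W_r$ equals
\[ A_r\,\exp\Bigl(-\frac12\sum_{j=0}^r(2^j-1)\bigl(s_{2^j}(V_r)-2^{-j}\bigr)\Bigr). \]
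For $r=1$, for example, it contains $e^{-7/4}$ in place of $e^{-3/2}$. Once the factor $b$ is restored, the two computations agree.
\end{rem}

\subsection{The number of subgroups}\label{sec_sub}

\begin{thm}\label{thm_sub}
Let $\Gamma=W_{r_1}*\cdots*W_{r_m}$ with $m\geq 2$. As $n\to\infty$,
\[ s_n(\Gamma)\sim A_\Gamma\, n^{1+C_\Gamma}\exp\bigl(B_\Gamma\sqrt n\bigr)\, n!^{\,m-1}. \]
\end{thm}

\begin{proof}
Abbreviate $a_n=a_n(\Gamma)$ and $s_n=s_n(\Gamma)$. By Theorem \ref{thm_hom}, it suffices to show that $s_n\sim na_n$. Equation \eqref{eq_hall} gives $s_k\leq ka_k$ for all $k$. Inserting this back into \eqref{eq_hall} and pairing $k$ with $n-k$, we get
\[ 0\leq1-\frac{s_n}{na_n}\leq\sum_{k=1}^{n-1}\frac kn\cdot\frac{a_ka_{n-k}}{a_n}\leq\sum_{1\leq k\leq n/2}\frac{a_ka_{n-k}}{a_n}. \]
Now $a_n=n!^{\,m-1}p_n$, where $p_n=\prod_l a_n(W_{r_l})$ is non-decreasing by Corollary \ref{cor_gf}. For $1\leq k\leq n/2$ we have $\binom nk\geq(n/k)^k\geq2^{k-1}n/k$. Since $m\geq2$, it follows that
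\[ \frac{a_ka_{n-k}}{a_n}=\binom nk^{1-m}\,\frac{p_k\,p_{n-k}}{p_n}\leq\frac1n\cdot\frac{k\,p_k}{2^{k-1}}. \]
Theorem \ref{thm_hom} shows that $p_k=\exp(O(\sqrt k))$, so $\sum_k kp_k/2^{k-1}$ converges. Hence $s_n=na_n\,(1+O(1/n))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_coeff}}\label{sec_proof}

\begin{proof}
Let $n\geq S$. Put $t=\sqrt{S/n}\leq1$ and $\Phi_n(z)=F(e^{-z})\,e^{nz}$. Cauchy's formula on the circle $|x|=e^{-t}$, followed by the substitution $\theta=t^{3/2}u$, gives
\begin{equation}\label{eq_cauchy}
f_n=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi_n(t+i\theta)\,d\theta=\frac{t^{3/2}\,\Phi_n(t)}{2\pi}\int_{\RR}I_n(u)\,du.
\end{equation}
Here $I_n(u)=\Phi_n(t+it^{3/2}u)/\Phi_n(t)$ if $|u|\leq\pi t^{-3/2}$, and $I_n(u)=0$ otherwise. We will apply dominated convergence to $I_n$.

\smallskip
\emph{The pointwise limit.} Fix $u$ and let $z=t+it^{3/2}u$, so that $z\to0$ and $z/t\to1$ as $n\to\infty$. Because $n=S/t^2$,
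\[ \frac Sz+nz-\frac{2S}{t}=\frac{S(z-t)^2}{t^2z}=-Su^2\,\frac tz . \]
By \eqref{eq_local}, therefore, $\Phi_n(t)\sim\kappa\,t^{-\beta}e^{2S/t}$ and $I_n(u)\to e^{-Su^2}$.

\smallskip
\emph{An integrable bound.} Let $\theta=t^{3/2}u\in[-\pi,\pi]$. Since $c_k\geq c$,
\[ -\log|I_n(u)|=\sum_{k\geq1}c_k\,e^{-kt}(1-\cos k\theta)\geq c\sum_{k\geq1}e^{-kt}(1-\cos k\theta). \]
Summing geometric series gives $1+2\sum_{k\geq1}e^{-kt}\cos k\theta=\sinh t/(\cosh t-\cos\theta)$. Subtracting this identity from its value at $\theta=0$, we find
\[ \sum_{k\geq1}e^{-kt}(1-\cos k\theta)=\frac{\coth(t/2)}{2}\cdot\frac{1-\cos\theta}{(\cosh t-1)+(1-\cos\theta)}\geq\frac1t\cdot\frac{\theta^2}{5t^2+\theta^2}=\frac{u^2}{5+tu^2}. \]
The inequality uses $\coth(t/2)\geq2/t$, $\cosh t-1\leq t^2$ and $1-\cos\theta\geq2\theta^2/\pi^2\geq\theta^2/5$. Finally, $tu^2=|\theta|^{2/3}|u|^{4/3}\leq3|u|^{4/3}$. Thus, for all $u\in\RR$ and $n\geq S$,
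\[ |I_n(u)|\leq\exp\Bigl(-\frac{c\,u^2}{5+3|u|^{4/3}}\Bigr). \]
The right-hand side does not depend on $n$, and it is integrable over $\RR$.

\smallskip
It follows that $\int_\RR I_n(u)\,du\to\int_\RR e^{-Su^2}du=\sqrt{\pi/S}$, and \eqref{eq_cauchy} becomes
\[ f_n\sim\frac{\kappa\,t^{3/2-\beta}\,e^{2S/t}}{\sqrt{4\pi S}}. \]
Substituting $t=\sqrt{S/n}$ completes the proof.
\end{proof}

\end{document}
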